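# Permanent collective chaos without clusters in a Kuramoto–Daido system with two harmonics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the thermodynamic limit of identical, noise-free phase oscillators of Kuramoto–Daido type. Simulations with three harmonics have revealed a long but transient collective chaos. We prove that collective chaos can last forever and that two harmonics, the least possible number, suffice. For suitable coupling functions, the continuity equation has a compact invariant set of positive topological entropy, made of analytic densities that stay uniformly close to the flat one. On this set the largest Lyapunov exponent is positive, while the transverse expansion remains bounded. The proof combines a KAM correction with a pigeonhole selection of orbit segments.

## 1. Introduction

A population of identical phase oscillators, coupled all-to-all through phase differences, is among the simplest systems with nontrivial macroscopic dynamics. With a single harmonic in the coupling, the motion reduces to two effective variables and cannot be chaotic [1]. Further harmonics remove this restriction and allow, for instance, self-consistent partial synchrony [2].

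Small populations can be chaotic [3], even with two harmonics [4,5], and robust chaotic attractors are known for four oscillators [6]. Placing many oscillators on each of a few chaotic phases, however, only gives a cluster state. Whether a smooth distribution of phases can move chaotically is a different question, raised in [3] and again in [7,8].

The closest result is due to Clusella and Politi [8]. They simulated a triharmonic model and found size-independent chaos with a vanishing transverse Lyapunov exponent. Their regime is a transient, its distribution entropy drifts, and a fractal limiting distribution could not be excluded. More recently, Tokunaga [9] observed collective chaos numerically with three harmonics, but with Cauchy noise, which damps the fine structure of the density.

Without noise, a coupling with finitely many harmonics leaves infinitely many Fourier modes of the density undamped at the linear level. A chaotic mean field can drive all of them resonantly. We show that a set of orbits of positive entropy nevertheless keeps all these modes bounded forever, in an analytic norm.

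Several ingredients come from earlier work. Our amplitude equations form the three-wave model of [10,11], whose one-dimensional return map was derived asymptotically by Hughes and Proctor [12]. Tuning parameters to fix frequencies follows Moser [13]. Hierarchical concatenation of words [14], pigeonholing of partial sums [15] and control at every scale of one neutral direction [16] are also established ideas. The new step is a scheme that controls infinitely many self-consistently coupled neutral modes while losing almost no entropy.

Section 2 states the result and Section 3 develops the correction method. Section 4 constructs the chaotic regime, and Section 5 establishes its Lyapunov exponents and entropy. Section 6 lists open problems.

## 2. The model

The oscillators obey

$$\dot\phi_j=\frac1N\sum_{m=1}^N G(\phi_m-\phi_j),\qquad G(\phi)=\sum_{|k|\le d}g_ke^{ik\phi},\quad g_{-k}=\bar g_k. \tag{1}$$

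For $N\to\infty$ the density of phases satisfies

$$\partial_tP+\partial_\phi\Big(P\sum_k g_kz_ke^{-ik\phi}\Big)=0,\qquad z_k=\int e^{ik\phi}P\,d\phi. \tag{2}$$

We take

$$G=G_0+\epsilon G_1,\qquad G_0=2\cos\phi+2\cos2\phi,\qquad G_1=\sum_{0<|k|\le d}c_ke^{ik\phi}.$$

**Theorem.** *For every $d\ge2$ there is a nonempty open set of real trigonometric polynomials $G_1$ of degree at most $d$ and zero mean with the following property. For each such $G_1$ there are constants $c,C>0$ and arbitrarily small $\epsilon>0$ for which (2) has a set $\mathcal X$ of densities, compact in $C^\infty$ and invariant for all $t\in\mathbb R$, such that:*

1. *Every $P\in\mathcal X$ is real-analytic, with $|2\pi P-1|\le C\epsilon$ and $|z_1|\ge c\epsilon$.*
2. *Along every orbit in $\mathcal X$, the largest Lyapunov exponent for $L^1$ perturbations of the density is at least $c\epsilon$.*
3. *The finite-time transverse Lyapunov exponent of every oscillator satisfies $|\tau\Lambda_T(\tau)|\le C\epsilon$ for all $\tau>0$.*
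4. *The topological entropy of $\mathcal X$ is at least $c\epsilon$. It is already carried by the observables $|z_1|^2$ and $z_2\bar z_1^2$.*

The open set is a neighbourhood of

$$G_1=-2\sin\phi+\kappa(2\cos2\phi+\sin2\phi)$$

for a small fixed $\kappa>0$. The case $d=3$ gives triharmonic couplings, and $d=2$ is optimal by [1].

## 3. Methods

### 3.1 Phase profiles

Let $\mathcal A_\rho$ be the Banach algebra of functions $x=\sum x_ke_k$, where $e_k=e^{ik\theta}$, with norm $\|x\|_\rho=\sum|x_k|e^{\rho|k|}$. We call $\rho$ the *width*. Write $\langle\cdot\rangle$ for the mean over $\theta$, and $(R_\alpha x)(\theta)=x(\theta+\alpha)$.

The oscillator with label $\theta$ has phase $X=\theta+x(\theta,t)$. Its density is given by $P(X)=1/(2\pi X_\theta)$, and $z_k=\langle e^{ikX}\rangle$. Equation (2) follows from

$$\dot x=V_G(x):=\sum_j g_jz_je^{-ijX}. \tag{3}$$

This vector field is entire on $\mathcal A_\rho$. It commutes with $R_\alpha$ and is unchanged when a constant is added to $x$.

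We work with three parameters $p=(\beta,\mu,\nu)$ and put

$$V_p=\beta+\mu V_{G_0}+\nu V_{G_1}.$$

A rotating frame and a change of time unit reduce this to the model above, with $\epsilon=\nu/\mu$.

Suppose that $\dot x=V_p(x)+e$, and write a perturbation as $\xi=X_\theta\eta$. Differentiating (3) gives

$$\dot\xi-DV_p\,\xi=X_\theta(\dot\eta-\mathcal K\eta)+\eta\,\partial_\theta e,\qquad
\mathcal K\eta=\frac1{X_\theta}\sum_j ij\,g_je^{-ijX}\langle e^{ijX}X_\theta\eta\rangle , \tag{4}$$

where the $g_j$ are now the coefficients of $\beta+\mu G_0+\nu G_1$. Thus $\mathcal K$ has finite rank and an analytic kernel. When $e=0$, the symmetries give three solutions of $\dot\eta=\mathcal K\eta$:

$$Y_{-1}=1/X_\theta,\qquad Y_0=1,\qquad Y_1=V_p(x)/X_\theta .$$

In general, (4) shows that they solve this equation up to terms linear in $e$ and $\partial_\theta e$.

For matrices in the basis $(e_k)$ we use

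$$|S|_\rho=\sum_{k,l}|S_{kl}|e^{\rho(|k|+|l|)}.$$

This norm is submultiplicative and dominates the operator norm on $\mathcal A_\rho$. Let $\Pi$ project on the modes $|k|\ge3$. A *frame* is an invertible complex matrix $Q$ with $|Q^{\pm1}-\Pi|_\rho<\infty$. Its columns are denoted by $q_k$.

Finally, put $\hat k=k$ for $|k|\ge3$ and $\hat k=0$ otherwise, and let $\hat R_\alpha=\mathrm{diag}(e^{i\hat k\alpha})$.

### 3.2 Blocks

For a large time $T$, set

$$\delta=1/\ln T,\qquad K=\ln^4T .$$

Reducing the width by $\delta$ controls a derivative $\partial_\theta$ at the cost of a factor $1/\delta$. It also shrinks all modes beyond $K$ by a factor $e^{-\delta K}=e^{-\ln^3T}$. Each construction below uses a bounded number of these reductions, which we leave implicit. In bounds of the form $T^C$, the exponent depends only on $d$.

A *block* of period $T$ and angle $\alpha$ consists of $p\in\mathbb R^3$, a real profile $x(t)$, a frame $Q(t)$ and a matrix $\Lambda(t)=\mathrm{diag}(\lambda_k)$. We require that:

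- $x$ and $Q$ are continuous and piecewise $C^1$, and $\Lambda$ is piecewise continuous;
- $x(t+T)=R_\alpha x(t)$, $Q(t+T)=R_\alpha Q(t)\hat R_\alpha^{-1}$ and $\Lambda(t+T)=\Lambda(t)$;
- $\lambda_k$ is constant for $k\ne\pm2$, and vanishes for $|k|\le1$ and for $|k|>K$.

The *defect* of the block is

$$\sup_t\Big(\|\dot x-V_p(x)\|_\rho+|\dot Q-\mathcal KQ+Q\Lambda|_\rho+\sum_{|k|\le1}\|q_k-Y_k\|_\rho\Big),$$

and its *twist* is

$$\vartheta=\frac1T\int_0^T\big(Q^{-1}X_\theta^{-1}V_{G_0}(x)\big)_0\,dt .$$

A block is thus an approximate modulated wave with approximate Floquet vectors. Columns $\pm2$ will be its unstable and stable directions.

Fix $\chi>0$, to be chosen in Section 4.3. A block is *regular* if, for all $t$,

$$\begin{gathered}
\|x\|_\rho+\|\partial_\theta x\|_\rho\le\tfrac12,\qquad |p|,\ |Q^{\pm1}-\Pi|_\rho,\ |\Lambda|_\rho\le T^{10},\qquad \nu\ge\tfrac12,\\
|\vartheta+1|\le\tfrac12,\qquad \pm\mathrm{Re}\,\lambda_{\pm2}\ge2\chi,\qquad |\mathrm{Re}\,\lambda_k|\le\chi\quad(k\ne\pm2).
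\end{gathered}$$

For $k\in\mathcal I=\{0\}\cup\{|k|\ge3\}$ define $\sigma_k=k\alpha+iT\lambda_k$. Let $[\zeta]$ denote the distance from $\zeta\in\mathbb C$ to $2\pi\mathbb Z$. The basic nonresonance condition is

$$[\sigma_k-\sigma_l]\ge T^{-2}\qquad(k\ne l\text{ in }\mathcal I,\ |k|,|l|\le K). \tag{5}$$

### 3.3 Correction of a block

**Lemma 1.** *There is $C_*\ge10$, depending only on $d$, such that the following holds for large $T$. Take a regular block of width $\rho\in[\frac12,1]$ that satisfies (5) and has defect at most $\Delta\le T^{-3C_*}$. Let $|\gamma|\le\Delta$.*

*Then there is a block of period $T$, angle $\alpha+\gamma$, width $\rho-O(\delta)$ and defect at most $e^{-\delta K}$. On $[0,T]$, its data $p,x,\partial_\theta x,Q^{\pm1},T\Lambda,\vartheta$ differ from the original ones by at most $T^{C_*}\Delta$.*

*Proof.* **Changing the angle.** Replace $x$ and $Q$ by

$$R_{\gamma t/T}\,x,\qquad R_{\gamma t/T}\,Q\,\hat R_{\gamma t/T}^{-1}. \tag{6}$$

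This preserves regularity and adds at most $T^C|\gamma|$ to the defect. Condition (5) survives with an extra factor $1/2$. From now on $\alpha$ denotes the new angle.

**A scalar equation.** Consider $\dot y=\lambda y+b$, where both $y$ and $b$ are multiplied by $e^{i\omega}$ after time $T$. If $\lambda$ is constant and $\mathrm{Re}\,\lambda\le0$, the solution is

$$y(t)=(1-e^{\lambda T-i\omega})^{-1}\int_0^Te^{\lambda s}b(t-s)\,ds .$$

For $\mathrm{Re}\,\lambda>0$ we reverse time. Hence $[\omega+iT\lambda]\ge T^{-2}/2$ implies

$$\sup|y|\le O(T^3)\sup|b|. \tag{7}$$

The same bound holds for periodic $\lambda(t)$ whose real part has a fixed sign and modulus at least $\chi$, by integration from $-\infty$ or $+\infty$.

**Correcting the profile.** Let $e=\dot x-V_p(x)$. The linearization of this residual is

$$\mathcal D(\xi,\tilde p)=\dot\xi-DV_p\,\xi-V_{\tilde p}(x).$$

For $\xi=X_\theta Qy$, identity (4) gives

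$$\mathcal D(\xi,\tilde p)=X_\theta Q\big(\dot y-\Lambda y-Q^{-1}X_\theta^{-1}V_{\tilde p}\big)+O(T^C\Delta)\,y . \tag{8}$$

Given $g$ with $g(t+T)=R_\alpha g(t)$, put $b=Q^{-1}X_\theta^{-1}(g+V_{\tilde p})$. We choose $\tilde p$ so that $b_{-1},b_0,b_1$ have zero time average.

To see that this is possible, use the basis $(1,0,0)$, $(0,1,0)$, $p$ of parameter space. Up to $O(T^C\Delta)$, these vectors contribute the averages $(1,0,0)$, $(*,\vartheta,*)$ and $(0,0,1)$, where each $*$ is at most $T^C$. The resulting $3\times3$ matrix therefore has an inverse bounded by $T^C$.

Now solve $\dot y_k=\lambda_ky_k+b_k$ with $y(t+T)=\hat R_\alpha y(t)$. For $|k|\le1$ we integrate from $y_k(0)=0$, and for $2\le|k|\le K$ we use (7). For $|k|>K$ we set $y_k=0$. This defines a linear map $\mathcal Gg=(\xi,\tilde p)$ with

$$\mathcal D\mathcal Gg=g-\mathcal Tg+\mathcal Eg,\qquad \|\mathcal G\|\le T^C,\qquad\|\mathcal E\|\le T^C\Delta .$$

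Here $\mathcal Tg=X_\theta Q\sum_{|k|>K}b_ke_k$. After one reduction of the width, $\mathcal T$ has norm at most $T^Ce^{-\delta K}$. Since $\mathcal D$ is real, taking real parts lets us assume that $\mathcal G,\mathcal T,\mathcal E$ map real functions to real data.

The residual of $(x',p')=(x,p)+\mathcal Gg$ is

$$e+g-\mathcal Tg+\mathcal Eg+\mathcal N(g),$$

where $\mathcal N$ vanishes to second order and has second derivative at most $T^C$ near zero. The equation $g=-e-\mathcal Eg-\mathcal N(g)$ is a contraction on a ball of radius $T^C\Delta$, at fixed width. At its solution the residual is $-\mathcal Tg$, of size at most $T^C\Delta e^{-\delta K}$.

**Correcting the frame.** Replace columns $-1,0,1$ of $Q$ by the vectors $Y_k$ of $(x',p')$, and call the result $\tilde Q$. Let $\mathcal K'$ be the operator (4) for $(x',p')$, and put

$$E=\tilde Q^{-1}(\mathcal K'\tilde Q-\dot{\tilde Q}-\tilde Q\Lambda).$$

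Then $|E|\le T^C\Delta$. By (4), its columns $-1,0,1$ are bounded by $T^C\Delta e^{-\delta K}$.

We seek $Q'=\tilde Q(1+S)$ and $\Lambda'=\Lambda+D$, with $D$ constant and diagonal, and $S(t+T)=\hat R_\alpha S(t)\hat R_\alpha^{-1}$. Both $S$ and $D$ are supported in the box $|k|\le K$, $2\le|l|\le K$. Direct substitution gives

$$\dot Q'-\mathcal K'Q'+Q'\Lambda'=\tilde Q\big(\dot S-\Lambda S+S\Lambda+D+SD-E-ES\big). \tag{9}$$

On the box, the linear map $(S,D)\mapsto\dot S-\Lambda S+S\Lambda+D$ has a right inverse of norm at most $T^C$. Indeed, (7) applies to each off-diagonal entry: by regularity if one index is $\pm2$, and by (5) otherwise. On the diagonal, $D$ removes the time average and $S$ is a primitive. There are only $O(K^2)$ entries.

A second contraction therefore makes the bracket in (9) vanish on the box, with $|S|+|D|\le T^C\Delta$. Outside the box the bracket equals $-E-ES$. Its columns $-1,0,1$ are those of $-E$, and every other remaining entry has an index beyond $K$. One more reduction of the width bounds it by $T^C\Delta e^{-\delta K}$.

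Choosing $C_*$ larger than the finitely many exponents above proves the lemma. ∎

## 4. Phenomenology

### 4.1 Slow macroscopic dynamics

Take $p=(0,\mu,1)$ with $\mu$ large, and write $x=u/\mu$. Equation (3) becomes

$$\dot u=\mu Ju+\sum_{j\ge0}\mu^{-j}W_j(u).$$

Here $W_j$ is a polynomial of degree at most $j+2$. The operator $J$ satisfies $Je_k=-ike_k$ for $|k|\le2$, and $Je_k=0$ otherwise.

The group $e^{tJ}$ is $2\pi$-periodic and isometric, so ordinary averaging applies in $\mathcal A_2$. At each order we split the current term $W$ into its average $\overline W$ over this group and a remainder. The remainder is removed by the change of variables generated by

$$\frac1{2\pi}\int_0^{2\pi}t\,e^{-tJ}(W-\overline W)(e^{tJ}w)\,dt .$$

After $n$ steps we obtain

$$u=\Psi(w)=w+\sum_{j=1}^n\mu^{-j}\Psi_j(w),\qquad \deg\Psi_j\le j+1,$$

which conjugates the equation to

$$\dot w=\mu Jw+F(w) \tag{10}$$

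up to an error $O(\mu^{-n})$, analytic in $w$ and $1/\mu$ on bounded sets. The $\Psi_j$ and $F$ are real, commute with $R_\alpha$ and ignore additive constants. In addition, $F$ is polynomial in $1/\mu$ and commutes with $e^{tJ}$.

Let $U$ be the five-dimensional space of real functions with modes $|k|\le2$. The group $R_te^{tJ}$ fixes exactly $U$ and multiplies $e_k$ by $e^{ikt}$ for $|k|\ge3$. Hence $U$ is invariant under (10), and for $w\in U$,

$$DF(w)e_k=\ell_k(w)e_k,\qquad \ell_k=-ikc_{-k}+O(1/\mu)\qquad(|k|\ge3). \tag{11}$$

The quadratic part of $W_0$ does not contribute to $\ell_k$. Its contribution would be linear in $w$ and invariant under both symmetries, hence zero.

To leading order, $F|_U$ is the projection of $W_0$ on $U$. The quadratic part of $W_0$ is

$$\sum_{0<|j|\le2}\Big(-\tfrac{j^2}{2}(w^2)_{-j}+j^2w_{-j}\,w\Big)e_{-j}.$$

In the variables $A=2iw_{-1}$ and $B=-4w_{-2}$, the leading part of $F$ is therefore

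$$\dot A=ic_1A+\bar AB,\qquad \dot B=2ic_2B-A^2. \tag{12}$$

On $U$, the term $\mu Jw=-\mu\partial_\theta w$ only rotates the pattern. Factoring out rotations and constants leaves a three-dimensional *reduced flow* on $A\neq0$, with coordinates $|A|^2$ and $B\bar A^2$.

### 4.2 Irregular dynamics

**Lemma 2.** *For $c_1=i$, $c_2=\kappa(1-i/2)$ and small $\kappa>0$, the reduced flow of (12) has a compact hyperbolic set $\mathcal H\subset\{A\ne0\}$ that is the suspension of a horseshoe.*

*Proof.* Put $Z=|A|^2$, $a+ib=B\bar A^2/|A|^2$, $y=b-\kappa$ and $r=|B|$. Then

$$\dot a=\kappa a+2y(y+\kappa)-Z,\qquad \dot y=\kappa(y+\kappa)-2ay,\qquad \dot Z=2Z(a-1), \tag{13}$$

and $\dot r=\kappa r-Za/r$. The region $y\ge0$ is forward invariant.

Let $\Phi(r)=r-1-\ln r$. For $s\in(1,2)\cup(2,3)$ define $f(s)>1$ by

$$\Phi(f(s))=\Phi(|2-s|).$$

The function $f$ maps each of the two intervals monotonically onto $(1,\infty)$. Choose a compact interval $S_1\subset(1,2)$ whose image contains $[2,3]$ in its interior. Then choose a compact interval $S_2\subset(2,3)$ whose image contains $S_1\cup[2,3]$ in its interior.

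Start from $a=1$, $Z=(s-1)^2$ and $0\le y\le\kappa$, with $s\in S_1\cup S_2$. We claim that the next crossing of $a=1$ with $Z$ above a small fixed threshold has

$$0<y'<\kappa,\qquad s'=1+\sqrt{Z'}\longrightarrow f(s), \tag{14}$$

uniformly as $\kappa\to0$. To prove this, fix a small $\eta>0$ and let $\kappa\to0$ first. In this proof the constants $c,C$ are independent of $\eta$ and $\kappa$.

*Initial fast stage.* For $\kappa=y=0$, the quantity $(a-1)^2+Z$ is conserved and the orbit tends to $(a,Z)=(2-s,0)$. By continuity, $Z$ reaches $\eta$ at a time $t_1\ge1$ that is bounded in terms of $\eta$. At that time $r_0:=r(t_1)=|2-s|+O(\eta)$. Since $\dot y\ge\kappa^2-Cy$, we also have $y(t_1)\ge c\kappa^2$.

*Slow stage.* Put $\bar r=r_0e^{\kappa(t-t_1)}$. Stop at the first time $t_2>t_1$ at which one of the following occurs:

$$Z=\eta,\qquad \int_{t_1}^tZ=\sqrt\eta,\qquad \bar r=1+\max_{S_1\cup S_2}f .$$

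Until then, $|r-\bar r|\le C\sqrt\eta$ and $t-t_1\le C/\kappa$.

Integrating the first equation of (13) gives $\int y^2\le C$. Since $r-|a|\le b^2/r$, it follows that $\int(r-|a|)\le C$.

At $a=0$ we have $\dot a=2r(r-\kappa)-Z>0$, so $a$ can be negative only on an initial interval. On that interval $(\ln y)^{\cdot}\ge2|a|$, which bounds the integral of $|a|$ there by $C\ln(1/\kappa)$. Consequently,

$$\int_{t_1}^{t_2}(r-a)\,dt\le C\ln(1/\kappa). \tag{15}$$

Every interval of length $\kappa^{-1/2}$ thus contains a time with $a\ge r-o(1)$. After that time $\dot a\ge-Z$. Hence

$$|a-\bar r|\le C\sqrt\eta\qquad\text{for }t\ge t_1+\kappa^{-1/2}.$$

From (15) and the last equation of (13),

$$\tfrac\kappa2\ln(Z/\eta)=\Phi(\bar r)-\Phi(r_0)+O(\sqrt\eta). \tag{16}$$

Since $Z\le\eta$, this excludes the third stopping condition.

For a small fixed $c$, the slow stage splits into three ranges. While $\bar r\le1-c$, $Z$ decays at a uniform exponential rate. While $|\bar r-1|\le c$, it is $O(e^{-c/\kappa})$ by (16). Once $\bar r\ge1+c$, it grows at a uniform exponential rate. Hence $\int Z\le C\eta$, which excludes the second stopping condition.

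So $Z(t_2)=\eta$ in the last range, and (16) gives $a(t_2)=f(s)+O(\sqrt\eta)$. During a preceding time of order $1/\kappa$ we have $a\ge\frac12$, so $y(t_2)\le C\kappa^2$.

*Final fast stage.* By comparison with $\kappa=y=0$, the orbit reaches $a=1$ with $Z=(a(t_2)-1)^2+\eta+o(1)$. The bound $y\le C\kappa^2$ persists because $a\ge1$. This proves (14).

Consider the rectangles $S_i\times[0,\kappa]$. By (14), the return map stretches every curve joining the two $s$-sides of a rectangle across the next one, for the transitions $1\to2$, $2\to1$ and $2\to2$. Nested subcurves and compactness realize every itinerary without two consecutive 1s. The return map therefore has a compact invariant set of positive entropy, and so an ergodic measure of positive entropy.

Near the two rectangles, this map is a smooth orientation-preserving embedding. It thus extends to a diffeomorphism of the sphere. Katok's theorem [17] states that, for a $C^2$ surface diffeomorphism, every neighbourhood of the support of an ergodic measure of positive entropy contains a horseshoe. Its suspension is $\mathcal H$. ∎

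We use the following standard properties of such a set [17,18].

- It persists under small smooth perturbations, with uniform hyperbolicity.
- For some $h>0$ and all large $T$, it contains at least $e^{3hT}$ periodic orbits of least period at most $T$.
- It is expansive: two distinct periodic orbits separate by a fixed distance, whatever their time parametrizations.

We fix $(c_1,c_2)$ close enough to the values in Lemma 2 for these properties to hold.

### 4.3 Long quasiperiodic episodes

Set

$$L=3C_*+9,\qquad n_*=L(L+2),\qquad M=T^{C_*+1}.$$

A *good family* is a finite set of regular blocks of defect at most $T^{-n_*}$, sharing the same $T$, $\alpha$ and constants $\lambda_k$ ($k\ne\pm2$). It must satisfy (5) and

$$\begin{aligned}
[\sigma_k-\sigma_l]&\ge T^{-L}&&(k\ne l\text{ in }\mathcal I,\ |k|,|l|\le M),\\
[q\alpha]&\ge T^{-L}q^{-2}&&(q=1,2,\dots).
\end{aligned}\tag{17}$$

For the initial period $T_0$, define the observable

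$$\Gamma(x)=(T_0^4|z_1|^2,\ T_0^6z_2\bar z_1^2).$$

Along any block it is a periodic function of time, which we call the *trace*.

**Lemma 3.** *There are $\chi,s_0>0$ such that the following holds if $|kc_k|<\chi/3$ for $3\le k\le d$. For every large $T_0$ there is a good family of period $T_0$ and width $1$, with at least $e^{2hT_0}$ members, whose traces are pairwise $2s_0$ apart in the supremum norm.*

*The regularity inequalities hold with margins bounded below independently of $T_0$. Moreover,*

$$\nu/\mu=(1+o(1))T_0^{-2},\qquad \mu\le3T_0^2,\qquad\|\partial_\theta x\|_1\le CT_0^{-2},\qquad |z_1|\ge cT_0^{-2}.$$

*Proof.* Write $T=T_0$, average to order $n=n_*$, and let $\mu\in[T^2,T^2+1]$. Implied constants may depend on $n$, but not on $T$.

**Profiles.** Repeat each of the $e^{3hT}$ periodic orbits until its period lies in $[T,2T]$, and continue it to the reduced flow of (10). Its lift to $U$ satisfies

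$$w(t+T_w)=R_\alpha w(t)+\text{const},$$

where $T_w$ is the continued period and $\alpha=-\mu T_w+O(T)$.

The reduced field depends smoothly on $1/\mu$. By uniform hyperbolicity, the $\mu$-derivatives of $T_w$ and of integrals of smooth functions along the reduced orbit are $O(T/\mu^2)$. In particular,

$$\partial_\mu\alpha=-T_w(1+o(1)). \tag{18}$$

Put $x=\mu^{-1}\Psi(w)+\beta t$, where $\beta=O(1/\mu)$ cancels the additive constant. Then

$$\|x\|_2=O(T/\mu),\qquad \|\partial_\theta x\|_1=O(1/\mu),$$

and $x$ solves $\dot x=V_{(\beta,\mu,1)}(x)$ up to $O(\mu^{-n})$.

**Low columns.** The variational equation of (10) on $U$ has the solutions

$$v_{-1}=1,\qquad v_0=1+\mu^{-1}\partial_\theta w,\qquad v_1=\beta+\mu^{-1}\dot w .$$

It also has unstable and stable solutions $v_{\pm2}(t)\exp\int\lambda_{\pm2}$. These are the lifts of the reduced ones that decay as $t\to\mp\infty$. Their components along the two symmetry directions are found by convergent integration.

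An adapted metric gives bounded rates with $\pm\mathrm{Re}\,\lambda_{\pm2}\ge3\chi$, which defines $\chi$. We can arrange $v_{\pm2}(t+T_w)=R_\alpha v_{\pm2}(t)$, adding $i\pi/T_w$ to the rate if there is a sign change. Since $\mu J$ only rotates $U$, the vectors $1$, $\partial_\theta w$, $F(w)$, $v_{\pm2}$ are bounded and independent uniformly in $\mu$, apart from the irrelevant mean of $w$. Set

$$q_k=X_\theta^{-1}D\Psi(w)v_k\qquad(|k|\le2).$$

**High columns.** Let $k_0=d+2n+2$. For $3\le|k|\le k_0$, let $\lambda_k$ be the time average of $\ell_k(w)$ from (11), and put

$$q_k=\exp\Big(\int_0^t(\ell_k-\lambda_k)\Big)X_\theta^{-1}D\Psi(w)e_k=e_k+O(T/\mu).$$

Differentiating the approximate conjugacy and using (4) shows that all columns defined so far have defect $O(\mu^{1-n})$.

For $|k|>k_0$, take $q_k=e_k$ and $\lambda_k=0$. By equivariance, $\Psi_j(w)$ is a trigonometric polynomial of degree at most $2j+2$. Therefore $x$ and $\partial_\theta x$ are bounded on the strip $|\mathrm{Im}\,\theta|\le\frac12\ln\mu$. Shifting the contour in (4) gives

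$$\|\mathcal Ke_k\|_1=O\big(\mu^{1-(|k|-d)/2}\big).$$

These columns thus contribute $O(\mu^{-n})$ to the defect.

The resulting frame is a matrix $1+O(T/\mu)$, multiplied on the right by a change of basis in the five low modes. Since $\dot w=-\mu\partial_\theta w+F(w)$, this change of basis and its inverse are $O(\mu^2)$. Hence $|Q^{\pm1}-\Pi|_1=O(T^4)$.

**Twist.** Differentiate $x$ in $\mu$ at fixed $\beta$, and write $\partial_\mu x=X_\theta Qy$. By (8),

$$y_0(T_w)-y_0(0)=T_w\vartheta+o(1).$$

On the other hand, differentiating the relation $x(t+T_w)=R_\alpha x(t)+\text{const}$ gives $y_0(T_w)-y_0(0)=\partial_\mu\alpha$. Here we used $\partial_\theta x=X_\theta(q_0-q_{-1})$ and $\dot x=X_\theta q_1$. By (18), $\vartheta=-1+o(1)$.

Now rescale time to give every orbit the period $T$. This multiplies $p$, $\Lambda$ and $q_1$ by $T_w/T\in[1-o(1),2+o(1)]$. It leaves $\vartheta$, $\nu/\mu$ and the $\sigma_k$ unchanged. The blocks are then regular, with margins.

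**Nonresonance.** For each orbit and each $k\ne l$ in $\mathcal I$,

$$\partial_\mu\mathrm{Re}(\sigma_k-\sigma_l)=-(k-l)T_w(1+o(1)).$$

The set of $\mu$ for which $[\sigma_k-\sigma_l]<\varepsilon$ therefore has measure $O(\varepsilon)$. The same holds for $[q\alpha]<\varepsilon$. So (5) and (17) exclude a set of measure

$$O(K^2T^{-2}+M^2T^{-L})=o(1).$$

By Fubini's theorem, one value of $\mu$ works for at least half of the orbits.

Sort these orbits according to $\alpha\bmod2\pi$ and the constants $\lambda_k$, $3\le|k|\le k_0$, to precision $T^{-2n_*}$. There are only polynomially many classes, and we keep the largest. Give all its members the angle and constants of one representative, using (6). Their defects remain below $T^{-n_*}$.

Finally, the traces are $o(1)$-close to reparametrized orbits in $\mathcal H$, in rescaled reduced coordinates. Expansivity gives their separation, and $A\ne0$ on $\mathcal H$ gives the bound on $|z_1|$. ∎

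### 4.4 From transient to permanent chaos

**Lemma 4.** *Let $\mathcal W$ be a good family of large period $T$, whose regularity inequalities hold with margin $T^{-10}$. Then there is a good family $\mathcal W'$ of period $T'=mT$, with $m\in[T^L,2T^L]$ and width reduced by $O(\delta)$, such that*

$$\frac{\ln|\mathcal W'|}{T'}\ge\frac{\ln|\mathcal W|}{T}-\frac{\ln^{11}T}{T}. \tag{19}$$

*Its members have a common $p$, and they correspond to distinct sequences of $m$ members of $\mathcal W$. On each of the $m$ subintervals, the data listed in Lemma 1, with $\Lambda$ in place of $T\Lambda$, change by at most $T^{-10}$ up to the symmetries $R,\hat R$. For $\vartheta$, the comparison is with the average over the sequence.*

*Proof.* We first describe the construction. Let $m$ be a prime in $[T^L,2T^L]$, and set

$$\ell=(T')^{1-L},\qquad \Delta=\ell/m,\qquad 0\le\gamma\le\Delta .$$

Then $T^{-n_*}\le\Delta\le T^{-3C_*}$. The values of $m$ and $\gamma$ are chosen below.

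**Correction and selection.** Apply Lemma 1, with this $\gamma$, to every member of $\mathcal W$. Record the corrected $p$, $x(0)$, $Q(0)$ and constants $\lambda_k$.

After one reduction of the width, the modes beyond $K$ contribute at most $T^Ce^{-\ln^3T}$. There remain $O(K^2)$ weighted coordinates, each bounded by $T^C$. Locating each to precision $e^{-2\ln^2T}$ gives at most $\exp(\ln^{11}T)$ classes. We keep the largest. Within it, the recorded data differ by at most $e^{-\ln^2T}$.

**Concatenation.** Take any sequence of $m$ blocks from this class, and use the $j$th one on $[(j-1)T,jT]$. Since their angles agree, the jumps of $x$ and $Q$ at the junctions are at most $e^{-\ln^2T}$. This includes the junction that closes the cycle. Remove each jump by linear interpolation over the preceding interval.

Use throughout the $p$ and constants $\lambda_k$ of one fixed representative. We obtain a regular block with angle $\alpha'=m(\alpha+\gamma)$ and defect at most

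$$T^Ce^{-\ln^2T}\le(T')^{-n_*}.$$

Counting all sequences gives (19). It remains to recover (5) and (17).

**Choice of $m$.** Let $\zeta=\sigma_k-\sigma_l$, with $k\ne l$ and $|k|,|l|\le M$. If $[m\zeta]<T^{-L}/2$, then $\zeta$ lies within $T^{-2L}/2$ of some $2\pi j/m$. By (17), $m$ does not divide $j$.

Such fractions belonging to two different primes in $[T^L,2T^L]$ are more than $T^{-2L}$ apart. Each pair $(k,l)$ therefore excludes at most one prime. There are at most $9M^2$ pairs and at least $T^{L-1}$ primes. We can thus choose $m$ so that

$$[m(\sigma_k-\sigma_l)]\ge1/T'\qquad(k\ne l,\ |k|,|l|\le M). \tag{20}$$

**Choice of $\gamma$.** Put $M'=(T')^{C_*+1}$ and $s=(T')^{-2C_*-6}$. The second condition in (17) gives

$$[qm\alpha]\ge s\qquad(1\le q\le2M'). \tag{21}$$

Whichever $\gamma$ and class are selected, Lemma 1 shows that

$$\sigma_k'=m\sigma_k+km\gamma+r_k,\qquad |r_k|\le T^{C_*}\ell,$$

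with $r_k=0$ for $|k|>K$. In particular, $|\sigma'_k-m\sigma_k|\le s/8$ for $|k|\le M'$. Consider distinct indices in $\mathcal I$ with $|k|\le|l|\le M'$.

- If $|l|\le M$, then (20) gives $[\sigma_k'-\sigma_l']\ge(T')^{-2}$. Since $\ln^4T'\le M$, this proves (5) for the new family.
- If $|k|>K$, then $\sigma_k-\sigma_l=(k-l)\alpha$, and (21) gives a gap of at least $s/2$.
- Suppose $|k|\le K$ and $|l|>M$. By (21), for each $k$ at most one such $l$ has $[m(\sigma_k-\sigma_l)]<s/2$. All the others retain a gap of at least $s/4$.

For an exceptional pair in the last case, let $\zeta_k$ be the representative of $m(\sigma_k-\sigma_l)$ modulo $2\pi$ with modulus less than $s/2$. Discard the values $m\gamma\in[0,\ell]$ for which

$$|\zeta_k+(k-l)m\gamma|\le2T^{C_*}\ell .$$

Since $|k-l|\ge M/2$, they form an interval of length at most $8\ell/T$. For all remaining values the new gap is at least $\ell$, whatever the value of $r_k$.

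Also discard the values for which $\alpha'$ violates the second condition in (17) at period $T'$. Their measure is at most

$$\sum_q2(T')^{-L}q^{-2}\le4\ell/T'.$$

The total discarded measure is $O(K\ell/T)<\ell$. An admissible $\gamma$ therefore exists, and every gap is at least $\ell\ge(T')^{-L}$. ∎

Starting from Lemma 3, iterate Lemma 4 to obtain families $\mathcal W_j$ with periods $T_{j+1}\ge T_j^{L+1}$. The sums

$$\sum_j\frac1{\ln T_j},\qquad\sum_jT_j^{-10},\qquad\sum_j\frac{\ln^{11}T_j}{T_j}$$

tend to zero as $T_0\to\infty$. For large $T_0$, the iteration therefore continues indefinitely, with the following consequences.

- All widths exceed $1/2$.
- The bounds on the data at level zero persist at every level, up to $O(T_0^{-10})$.
- The parameters converge to some $p_\infty$.
- We have $|\mathcal W_j|\ge e^{hT_j}$, and the traces in $\mathcal W_j$ are pairwise $s_0$ apart. Indeed, two different sequences differ on some subinterval, and the total change in $\Gamma$ is $o(1)$.

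## 5. Characterization of the chaotic dynamics

Let $\mathcal Y$ be the set of all subsequential limits of $x_j(t_j+\cdot)$, where $x_j\in\mathcal W_j$, $t_j\in\mathbb R$ and $j\to\infty$. Convergence is in $\mathcal A_{1/4}$, locally uniformly in time.

The profiles and their time derivatives are uniformly bounded in $\mathcal A_{1/2}$. By the Arzelà–Ascoli theorem, $\mathcal Y$ is nonempty and compact, and it is invariant under time translation. The defects tend to zero, so each element solves $\dot x=V_{p_\infty}(x)$ exactly on $\mathbb R$.

Let $\mathcal X$ consist of the associated densities and all their rotations. Remove $\beta_\infty$ by a rotating frame and rescale time by $\mu_\infty$. Then $\mathcal X$ is invariant under (2), with

$$\epsilon=\nu_\infty/\mu_\infty=(1+o(1))T_0^{-2}.$$

Statement 1 follows from $P(X)=1/(2\pi X_\theta)$ and the bounds of Lemma 3. Below we compute rates before the time rescaling, which multiplies them by $1/\mu_\infty\ge c\epsilon$.

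### 5.1 Lyapunov analysis

Along a sequence defining an element of $\mathcal Y$, we can also pass to the limit in $q_2(t)$ and $\int_0^t\lambda_2$. This gives an exact solution

$$\eta(t)=q_2(t)\exp\int_0^t\lambda_2$$

of $\dot\eta=\mathcal K\eta$, whose exponential factor has modulus at least $e^{2\chi t}$ for $t\ge0$.

The frames have uniformly bounded inverses, and $q_0\to1$. Hence $q_2$ stays in a compact subset of $C^1$ that contains no constant function. Its total variation is therefore bounded below.

The corresponding perturbation of the density is

$$-\frac1{2\pi}\partial_\phi(\eta\circ X^{-1}).$$

Its $L^1$ norm is the total variation of $\eta$ divided by $2\pi$. Its real or imaginary part thus has upper growth rate at least $2\chi$. This proves statement 2.

An infinitesimal displacement of one oscillator, in the given mean field, evolves in proportion to $X_\theta$. Hence

$$\tau\Lambda_T(\tau)=\ln X_\theta(\theta,\tau)-\ln X_\theta(\theta,0)=O(\epsilon),$$

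which is statement 3. In particular, all generalized transverse exponents vanish, and

$$\tau\,\mathrm{Var}\,\Lambda_T(\tau)=O(\epsilon^2/\tau).$$

The same $1/\tau$ decay was measured during the transient in [8].

### 5.2 Entropy

Fix $\tau>0$. Let $\mathcal F$ be a finite set of traces from $\mathcal Y$ that approximates every trace of $\mathcal Y$ on $[0,\tau]$ to within $s_0/4$.

For large $j$, every piece of length $\tau$ of a trace from $\mathcal W_j$ lies within $s_0/3$ of a member of $\mathcal F$. Otherwise, a convergent subsequence of offending pieces would contradict the choice of $\mathcal F$.

Code each trace of $\mathcal W_j$ by its successive approximating pieces. Since the traces are $s_0$ apart, their codes differ. Thus

$$|\mathcal F|^{\,T_j/\tau+1}\ge e^{hT_j}.$$

Letting $j\to\infty$ gives $|\mathcal F|\ge e^{h\tau}$. The observable $\Gamma$ is a continuous function of the density, so the topological entropy is at least $h$. This proves statement 4 and completes the proof of the theorem. ∎

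The result also has a consequence for finite populations. Take a profile solving (3) for an orbit in $\mathcal X$, and sample it at $\phi_j=X(2\pi j/N,t)$. At all times, neighbouring phases are at distance

$$\delta_j=\frac{2\pi}N\big(1+O(\epsilon)\big).$$

The distribution entropy used in [8] therefore satisfies

$$-\sum_j\frac{\delta_j}{2\pi}\ln\frac{\delta_j}{2\pi}=\ln N-O(\epsilon^2).$$

By analyticity, these sampled phases solve (1) up to an aliasing error $O(e^{-N/4})$. The Lipschitz constant of (1) in the maximum norm is at most $2\max|G'|\le13$. Gronwall's inequality shows that the exact $N$-oscillator orbit with the same initial phases stays within $O(e^{-N/8})$ of them for $|t|\le N/110$.

## 6. Discussion and open problems

Identical phase oscillators can sustain collective chaos forever without noise, clusters or a fractal distribution. Two harmonics are enough. The main signatures observed in [8], a positive collective exponent and transverse neutrality with bounded fluctuations, hold here exactly and for infinite time.

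The theorem has limits. We do not claim that $\mathcal X$ attracts nearby densities. The values of $\epsilon$ are selected by the construction, and our couplings do not include the particular one simulated in [8]. For finite $N$, we prove only a lifetime that grows at least linearly with $N$.

The proof suggests why simulations should find transients. It retains only those sequences of chaotic episodes whose effects on the high harmonics cancel at every scale, and a typical sequence need not do so. Proving that typical orbits eventually lose their uniform smoothness remains open. It is also open whether a coupling with finitely many harmonics can produce this kind of chaos on an open set of initial densities.
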